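\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{direction}{Direction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\bd}{\mathbf{d}}

\title{Exact Flow Sparsifiers Have Unbounded Size:\\ A Proof by Switching Two Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{exact flow sparsifier} of a network with $k$ terminals is another network that can route precisely the same multicommodity demands between those terminals. Krauthgamer and Mosenzon [SODA 2023] proved that for $k\ge 6$, no function of $k$ bounds the number of vertices that such a sparsifier needs. Their proof bounds the slopes of the demand polytope, using linear programming and Cramer's rule.

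We give a short combinatorial proof of their theorem. It has one rerouting step, in which two flow paths exchange their tails, and one estimate, namely that a simple path in an $n$-vertex network has fewer than $n$ edges. The same argument yields the optimal bound: some $n$-vertex networks with $6$ terminals cannot be shrunk by even one vertex. The original proof gives a lower bound of $\Omega((\log n/\log\log n)^{1/4})$ vertices.
\end{abstract}

\section{Introduction}

A common way to speed up a computation on a large graph is to first replace the graph by a small one that behaves in the same way. In \emph{vertex sparsification}, the behavior that matters concerns only a few designated vertices. This paper deals with the version due to Leighton and Moitra~\cite{LM10}, which preserves multicommodity flows.

The setting is as follows. A \emph{network} is a finite undirected graph $G=(V,E)$ with capacities $c:E\to\mathbb{R}_{\ge0}$ and a set $T\subseteq V$ of \emph{terminals}. A \emph{multicommodity flow} $f$ assigns an amount $f(P)\ge 0$ to every simple path $P$ between two terminals, so that the \emph{load} of each edge $e$, defined as $\sum_{P\ni e}f(P)$, is at most $c(e)$. It \emph{realizes} the \emph{demand} $\bd\in\mathbb{R}_{\ge0}^{\binom T2}$ whose entry $d_{uv}$ is the total amount on $u$--$v$ paths. The demands realized by some flow are called \emph{feasible}, and they form the \emph{demand polytope} $\cD(G)$.

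\begin{definition}[Exact Flow Sparsifier]
An \emph{exact flow sparsifier} of $G$ is any network $H$ that has the same terminals as $G$ and satisfies $\cD(H)=\cD(G)$.
\end{definition}

The non-terminal vertices, edges and capacities of $H$ need not be related to those of $G$.

\subsection{Results}

Our main contribution is a simple proof of the following theorem.

\begin{theorem}[Krauthgamer and Mosenzon~\cite{KM23}]\label{thm:main}
For all integers $k\ge6$ and $l\ge 1$, some $k$-terminal network has no exact flow sparsifier with fewer than $l$ vertices.
\end{theorem}

The proof in~\cite{KM23} exhibits $n$-vertex networks whose exact flow sparsifiers must have $\Omega((\log n/\log\log n)^{1/4})$ vertices. Our proof gives the bound $n-4$ directly, and one more paragraph (Section~\ref{sec:tight}) raises it to $n$. This is optimal, since every network is a sparsifier of itself.

\begin{restatable}{theorem}{TightTheorem}\label{thm:tight}
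For all integers $n\ge k\ge6$, some $k$-terminal network with $n$ vertices and unit capacities has no exact flow sparsifier with fewer than $n$ vertices.
\end{restatable}

\subsection{Techniques and Proof Outline}

The difficulty in Theorem~\ref{thm:main} is that nothing is known about the sparsifier except its demand polytope. Krauthgamer and Mosenzon handle this algebraically. They measure the rate at which one commodity can be traded for another on the boundary of the polytope. To bound this rate in terms of the number of vertices, they write the polytope as the projection of a linear program, derive a second program from the tight constraints, pass to a basic optimal solution, and estimate determinants.

We work inside the sparsifier instead, and show that it contains a long simple path. The idea is to run one unit of flow between terminals $s$ and $t$ alongside two other commodities, $a_0b_0$ and $a_1b_1$, and to ask whether the latter two can exchange their destinations, even slightly. If they cannot, then the $s$--$t$ flow must, on its own, saturate an entire cut between them. But one unit of flow can saturate a large cut only if it travels along long paths.

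\begin{definition}[Rigid Demand and Crossing Throughput]
Let $H$ be a network with the six terminals $s,t,a_0,b_0,a_1,b_1$. Let $\bd$ be a demand whose only non-zero entries are
\[
 d_{st}=1,\qquad d_{a_0b_0}>0,\qquad d_{a_1b_1}>0 .
\]
Obtain $\bd^\delta$ from $\bd$ by subtracting $\delta$ from the entries $a_0b_0$ and $a_1b_1$, and adding $\delta$ to the entries $a_0b_1$ and $a_1b_0$. We call $\bd$ \emph{rigid} in $H$ if $\bd\in\cD(H)$ but $\bd^\delta\notin\cD(H)$ for every $\delta>0$. The \emph{crossing throughput} of $H$ is
\[
 \lambda(H)=\sup\{x_{a_0b_1}+x_{a_1b_0} : \mathbf{x}\in\cD(H)\}.
\]
\end{definition}

Both notions depend only on $\cD(H)$, so an exact sparsifier preserves them. We need two facts about them, established in Sections~\ref{sec:bound} and~\ref{sec:family}.

\begin{restatable}[Throughput Bound]{proposition}{BoundProp}\label{prop:bound}
If an $n$-vertex network $H$ has a rigid demand, then $\lambda(H)\le n-1$.
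\end{restatable}

\begin{restatable}[Rigid Family with Unbounded Throughput]{proposition}{FamilyProp}\label{prop:family}
For every integer $m\ge1$, there is a $6$-terminal network $G_m$, with $m+5$ vertices and unit capacities, that has a rigid demand and satisfies $\lambda(G_m)\ge m$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=k+l$. By Proposition~\ref{prop:family}, every exact flow sparsifier $H$ of $G_m$ has a rigid demand and satisfies $\lambda(H)\ge m$. By Proposition~\ref{prop:bound}, it has more than $m$ vertices. If $k>6$, declare any $k-6$ further vertices of $G_m$ to be terminals. A sparsifier for all $k$ terminals is in particular one for the original six, so the bound persists.
\end{proof}

\subsection{Related Work}

The closest work is~\cite{KM23}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. Our network $G_m$ is theirs, stripped down to unit capacities, no parallel edges, and no edge between the two terminals that they place at the top. The idea of confining one commodity to a long zigzag path, by saturating all the edges that leave this path, is also theirs, and our routings are adapted from theirs. The new ingredient is Proposition~\ref{prop:bound}, which replaces all of their polyhedral analysis. It also asks less of the construction, because no tradeoff rate has to be computed. Exchanging the tails of two flow paths is a classical operation in multiflow theory, see e.g.~\cite{Lomonosov85}, but we use no theorem from that literature.

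Chen and Tan~\cite{CT24} used tight spans to show that $6$-terminal networks need unbounded size even when a small constant error is allowed. Chen, Tan and Yang~\cite{CTY26} proved size lower bounds for much larger errors as $k$ grows. Both results concern sparsifiers built by contraction, so they do not imply Theorem~\ref{thm:main}. On the positive side, $2^{2^k}$ vertices suffice to preserve all minimum cuts between terminals~\cite{HKNR98}. Das, Kumar and Vaz~\cite{DKV24} constructed exact flow sparsifiers of size $3^{k^3}$ when the non-terminals form an independent set.

\subsection{Preliminaries}

Flows are defined in~\cite{KM23} by one edge function per commodity. This gives the same feasible demands as our definition, by the usual decomposition of a flow into simple paths and cycles. A \emph{flow path} of $f$ is a path $P$ with $f(P)>0$, and $|P|$ is the number of edges of $P$. We may also send flow along a walk, since shortcutting the walk to a simple path increases no load.

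\section{Throughput Bound (Proof of Proposition~\ref{prop:bound})}\label{sec:bound}

We begin with the bound that is applied to the sparsifier.

\BoundProp*

\begin{proof}
Let $f$ realize a rigid demand $\bd$. Let $F$ be the set of edges whose entire capacity is used by the $s$--$t$ paths of $f$. These paths are simple and carry one unit in total, so the total capacity of $F$ satisfies
\begin{equation}\label{eq:volume}
 c(F)\ \le \sum_{s\text{--}t\text{ paths }P} f(P)\,|P|\ \le\ n-1 .
\end{equation}
For $i\in\{0,1\}$, let $X_i$ be the set of vertices that lie on $a_i$--$b_i$ flow paths. It contains $a_i$ and $b_i$, because $d_{a_ib_i}>0$. We claim that every path from $X_0$ to $X_1$ has an edge in $F$. This applies in particular to all $a_0$--$b_1$ and $a_1$--$b_0$ paths, so it gives $\lambda(H)\le c(F)\le n-1$.

Suppose the claim fails. Among the paths from $X_0$ to $X_1$ that avoid $F$, let $Q$ have the fewest edges (possibly none), and let $u_0\in X_0$ and $u_1\in X_1$ be its ends. By minimality, $u_i$ is the only vertex of $Q$ in $X_i$, so no edge of $Q$ lies on an $a_i$--$b_i$ flow path. Thus the edges of $Q$ carry only $s$--$t$ flow. As they are not in $F$, they all have spare capacity.

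Choose an $a_i$--$b_i$ flow path $P_i$ through $u_i$. Remove $\delta$ units from each of $P_0$ and $P_1$, and send $\delta$ units along each of the two walks
\[
 a_0\xrightarrow{\ P_0\ }u_0\xrightarrow{\ Q\ }u_1\xrightarrow{\ P_1\ }b_1
 \qquad\text{and}\qquad
 a_1\xrightarrow{\ P_1\ }u_1\xrightarrow{\ Q\ }u_0\xrightarrow{\ P_0\ }b_0 ,
\]
as in Figure~\ref{fig:switch}. The load grows by $2\delta$ on the edges of $Q$ and is unchanged elsewhere. Hence, for small enough $\delta>0$, the result is a valid flow. It realizes $\bd^\delta$, contradicting rigidity.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[very thick,blue] (0,1.5)--(4,1.5);
\draw[very thick,red] (0,0)--(4,0);
\draw[dashed] (2,0)--(2,1.5);
\fill (2,0) circle (2pt); \fill (2,1.5) circle (2pt);
\node[right] at (2,0.75) {$Q$};
\node[above] at (2,1.5) {$u_0$}; \node[below] at (2,0) {$u_1$};
\node[above] at (0.8,1.5) {$P_0$}; \node[below] at (0.8,0) {$P_1$};
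\draw[->,thick] (5.2,0.75)--(6.3,0.75);
\draw[very thick,blue] (7.5,1.5)--(9.4,1.5)--(9.6,0)--(11.5,0);
\draw[very thick,red] (7.5,0)--(9.4,0)--(9.6,1.5)--(11.5,1.5);
\foreach \x in {0,7.5}{
  \node[left] at (\x,1.5) {$a_0$}; \node[right] at (\x+4,1.5) {$b_0$};
  \node[left] at (\x,0) {$a_1$};   \node[right] at (\x+4,0) {$b_1$};
}
\end{tikzpicture}
\caption{The flow paths $P_0$ and $P_1$ exchange their tails through $Q$.}
\label{fig:switch}
\end{figure}

\section{Rigid Family with Unbounded Throughput (Proof of Proposition~\ref{prop:family})}\label{sec:family}

We turn to the construction, which is a simplified form of the one in~\cite{KM23}.

\FamilyProp*

\begin{proof}
Start with a path $v_0v_1\cdots v_m$, called the \emph{spine}, and set $s=v_0$ and $t=v_m$. Add four vertices $a_0,b_0,a_1,b_1$, called \emph{hubs}, whose indices we read modulo $2$. Join each $v_j$ to $a_j$ and to $b_j$, and call these $2(m+1)$ edges \emph{spokes}. All capacities are $1$; see Figure~\ref{fig:network}.

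The $m$ paths $(a_{j-1},v_{j-1},v_j,b_j)$, for $1\le j\le m$, are edge-disjoint, and each joins $a_0$ to $b_1$ or $a_1$ to $b_0$. Hence $\lambda(G_m)\ge m$.

The spine and the $m+1$ paths $(a_j,v_j,b_j)$, for $0\le j\le m$, are also edge-disjoint. Let $\bd$ be the demand realized by sending one unit along each of them. To see that $\bd$ is rigid, suppose that some flow realizes $\bd^\delta$. It sends a total of $m+1$ units between hubs, and every path between two hubs uses at least two spokes, so these units saturate all the spokes. The unit of $s$--$t$ flow must then run along the spine, and saturates it. Since every $a_0$--$b_1$ path uses a spine edge, $\delta=0$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,minimum size=19pt}]
\node (a0) at (-4.8,-0.4) {$a_0$}; \node (b0) at (-4.8,-2.1) {$b_0$};
\node (a1) at (4.8,-0.4) {$a_1$};  \node (b1) at (4.8,-2.1) {$b_1$};
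\foreach \p in {0,2,4}{
  \node (v\p) at (-1.3,-0.5*\p) {$v_{\p}$}; \draw (a0)--(v\p)--(b0);
}
\foreach \p in {1,3,5}{
  \node (v\p) at (1.3,-0.5*\p) {$v_{\p}$}; \draw (a1)--(v\p)--(b1);
}
\draw[line width=1.8pt] (v0)--(v1)--(v2)--(v3)--(v4)--(v5);
\end{tikzpicture}
\caption{The case $m=5$. The spine, drawn in bold, runs from $s=v_0$ to $t=v_5$.}
\label{fig:network}
\end{figure}

Theorem~\ref{thm:main} is now proved. Deleting the four hubs of $G_m$ leaves a path, so, as in~\cite{KM23}, the networks have no $K_7$ minor.

\section{The Optimal Bound (Proof of Theorem~\ref{thm:tight})}\label{sec:tight}

To gain the last four vertices, we check that the $s$--$t$ flow avoids the hubs in the sparsifier as well.

\TightTheorem*

\begin{proof}
Take $G_m$ with $m=n-5$. As before, it suffices to treat $k=6$. Let $H$ be an exact flow sparsifier with $n'$ vertices, and let $f$ realize in $H$ the rigid demand $\bd$ of Section~\ref{sec:family}. Suppose that an $s$--$t$ flow path visits a hub $h$. Stopping this path at $h$ gives a flow with $m+1$ units between hubs and a positive amount between $s$ and $h$. Its demand is infeasible in $G_m$, because there the $m+1$ units saturate all the spokes, and this contradicts $\cD(H)=\cD(G_m)$. So every $s$--$t$ flow path misses the four hubs and has at most $n'-5$ edges. Using this bound in~\eqref{eq:volume}, the proof of Proposition~\ref{prop:bound} gives $m\le\lambda(H)\le c(F)\le n'-5$, that is, $n'\ge n$.
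\end{proof}

\section{Future Directions}

Theorem~\ref{thm:tight} determines the worst-case number of vertices in an exact flow sparsifier for all $n\ge k\ge6$. We close with two questions from~\cite{KM23} that our argument does not answer.

\begin{direction}
Decide whether planar networks have exact flow sparsifiers of size bounded by a function of $k$.
\end{direction}

Our networks do not help here. For $m\ge4$, contracting $a_1$ with all of its neighbors in $G_m$ creates a copy of $K_{3,3}$, with $v_0,v_2,v_4$ on one side.

\begin{direction}
Decide whether a number of vertices depending only on $k$ and $\epsilon$ suffices to obtain $\cD(G)\subseteq\cD(H)\subseteq(1+\epsilon)\cD(G)$.
\end{direction}

The answer is negative when $H$ must be obtained by contraction~\cite{CT24}. Rigidity concerns arbitrarily small changes in the demand, so an approximate sparsifier need not preserve it.

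\end{document}
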